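\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbf H}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Mod}{Mod}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[theo]{Remark}

\title{Fundamental polyhedra for Deligne--Mostow lattices\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe fundamental polyhedra for the Deligne--Mostow lattices in $PU(n,1)$ for all $n\ge2$, extending the two-dimensional constructions of Parker, Boadi--Parker and Pasquinelli. The building block is cut out of the ball by $n(n+2)$ explicit inequalities, and we identify it with the domain that Thurston defined using shortest paths on a cone sphere. We parametrise it by metric trees subject to linear inequalities. This shows that its facets are cells, lists them with their incidences, and gives the side pairings and a presentation. For the non-arithmetic Deligne--Mostow lattice in $PU(3,1)$, one polyhedron with 15 sides suffices. A second construction gives finite-sided fundamental domains when no cone point is distinguished, as happens for the lattice in $PU(9,1)$.
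\end{abstract}

\section{Introduction}

A \emph{ball tuple} is a list $\mu$ of $n+3$ numbers in $(0,1)$ with sum $2$. Deligne and Mostow \cite{DM,Mos86} attached to it a hypergeometric monodromy group $\Gamma_\mu<PU(n,1)$, and showed that this group is a lattice under a half-integrality condition called $\Sigma$INT. Thurston \cite{Thu} obtained the same groups from flat metrics on the sphere with cone angles $2\pi(1-\mu_j)$. For $n\ge2$ there are 94 tuples satisfying $\Sigma$INT, in dimensions up to $9$, and these are the ones we consider. Ten further tuples give lattices, which are commensurable to members of this list (see \cite{Mos88}, \cite[Section 1]{Pas19} and \cite{YZ}).

In dimension two, fundamental polyhedra were found by Mostow \cite{Mos80} and by Deraux, Falbel and Paupert \cite{DFP}. Parker \cite{Par}, Boadi and Parker \cite{BP} and Pasquinelli \cite{Pas16} used cone metrics to treat the tuples with three equal weights. Pasquinelli \cite{Pas19} settled the thirteen remaining 5-tuples, for which she glued three copies of a polyhedron with eight sides and determined the facets, the side pairings and a presentation. The general procedure of Deraux, Parker and Paupert \cite{DPP} is also two-dimensional.

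In arbitrary dimension the closest earlier work is Section 7 of \cite{Thu}. There Thurston cuts a cone sphere along the shortest paths from one cone point to the others, and proposes the resulting set of polygons as a fundamental domain. The idea of this domain is his. To our knowledge its facets, side pairings and cycles have not been determined. It also requires a distinguished cone point, which the lattice in $PU(9,1)$ does not have.

The purpose of this paper is to extend the main theorem of \cite{Pas19} to all dimensions. We show that Thurston's domain is defined in the ball by $n(n+2)$ inequalities alone, and that for $n=2$ these are the inequalities of Parker and Pasquinelli. We then determine its whole cell structure, for every ball tuple. The tool is the cut locus of the distinguished point, a tree whose edges we measure by the angles they subtend. These are intersection angles of Delaunay circles; such angles also enter Thurston's discussion, and Rivin \cite{Riv} used them as coordinates. The trees that occur are characterised by one linear inequality for each branch, which makes every facet star-shaped in these coordinates.

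Section \ref{sec:general} treats an arbitrary ball tuple. We define the moves and the polyhedron, introduce the tree coordinates, and list the facets in Theorem \ref{thm:cells}.

In Section \ref{sec:lattices} we recall the lattices, relate the polyhedron to shortest paths and find its side pairings.

Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}. It gives a finite-sided fundamental domain for each of the 94 lattices, and for their extensions by the symmetric groups of sets of equal weights. When some cone point is fixed by these symmetries, it also gives the full combinatorics of the tiles and a presentation by side pairings. This applies to $\Gamma_\mu$ for every tuple except $(\frac16,\dots,\frac16)$. When no point is fixed, we give finitely many defining inequalities but do not list the facets. We quote the discreteness of the groups instead of reproving it, and we do not recompute their covolumes, which are known \cite{McM}.

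\section{The general construction}\label{sec:general}

In this section $n\ge1$, $m=n+2$, and $\mu=(\mu_*,\mu_1,\dots,\mu_m)$ is any ball tuple. We call $1,\dots,m$ the \emph{letters}. For a set $A$ of letters we write $\mu(A)=\sum_{j\in A}\mu_j$, and we put
\[
\omega_j=e^{2\pi\ii\mu_j},\qquad L=\mu_1+\dots+\mu_m-1=1-\mu_*\in(0,1).
\]

\subsection{Configuration space}

Let $\T$ be the space of flat metrics on the sphere with cone points $v_*,v_1,\dots,v_m$ of angles $2\pi(1-\mu_j)$, up to scaling and isotopy. It is homeomorphic to the Teichm\"uller space of the punctured sphere \cite[Section 8]{Thu}, so it is contractible.

A \emph{star} $s$ is an isotopy class of systems of $m$ embedded arcs, disjoint away from $v_*$, which join $v_*$ to $v_1,\dots,v_m$. Cutting along $s$ gives a disc. Its boundary, run anticlockwise, meets the $v_j$ in a cyclic order $w=w(s)$. They alternate with $m$ copies of $v_*$, which we call \emph{corners}. Develop the disc in $\C$, keep the name $v_j$ for the image of $v_j$, and let $q_j^-$ and $q_j$ be the images of the corners before and after it. With $z_j=q_j-q_j^-$ we have
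\begin{equation}\label{eq:apex}
q_j-v_j=\omega_j(q_j^--v_j),\qquad\text{that is,}\qquad q_j-v_j=\frac{z_j}{1-\bar\omega_j}.
\end{equation}
The vector $z$ lies in $V=\{z\in\C^m:\sum z_j=0\}$. Conversely, any $z\in V$ and any cyclic order $w$ define a closed polygon $q$ with sides $z_j$, and points $v_j$ by \eqref{eq:apex}.

The area of the metric is
\begin{equation}\label{eq:form}
H_w(z)=\Area(q)-\frac14\sum_j\cot(\pi\mu_j)|z_j|^2,
\end{equation}
where $\Area(q)$ is the signed area. By \cite[Section 3]{Thu}, this Hermitian form has signature $(1,n)$, so
\[
\HH_w=\{[z]\in\mathbb P(V):H_w(z)>0\}
\]
is complex hyperbolic $n$-space, and the \emph{period map} $z_s\colon\T\to\HH_{w(s)}$ is a local homeomorphism. We normalise the holomorphic curvature to $-4$.

The \emph{period} of an arc joining two cone points is the difference of its developed endpoints. It is a linear form in $z$, defined up to a factor of modulus one. The periods of the edges of an embedded tree spanning the cone points are linear coordinates on $V$.

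\subsection{Moves}

Write $w=iAB$, where $i$ is a letter and $A,B$ are non-empty strings, and put $z_A=\sum_{j\in A}z_j$. Replace the arc of $s$ ending at $v_i$ by the arc in the disc from $v_i$ to the corner between $A$ and $B$. This gives a star $s'$ with cyclic order $AiB$. The new disc is obtained by cutting off the part containing $A$ and rotating it about $v_i$ by $\bar\omega_i$. Hence $z_{s'}=T_{i,A}\circ z_s$, where the \emph{move} $T_{i,A}$ is
\[
z_i\mapsto z_i+(1-\bar\omega_i)z_A,\qquad z_j\mapsto\bar\omega_iz_j\ \ (j\in A),\qquad z_j\mapsto z_j\ \ (j\in B).
\]
It preserves area, so it is an isometry $\HH_{iAB}\to\HH_{AiB}$. Its inverse, as a projective map, is $T_{i,B}$.

\subsection{The polyhedron}

We define
\begin{equation}\label{eq:D}
D_w^\circ=\bigl\{[z]\in\HH_w:\ |z_i|<|z_i+(1-\bar\omega_i)z_A|\ \text{ whenever }w=iAB\bigr\}.
\end{equation}
Let $D_w$ be its closure in $\HH_w$, and $\overline D_w$ its closure in $\mathbb P(V)$. There are $m(m-2)=n(n+2)$ inequalities. By \eqref{eq:apex}, they say that for each $i$ the closed disc with centre $v_i$ and radius $|q_i-v_i|$ contains no vertex of $q$ other than $q_i^-$ and $q_i$.

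\begin{rk}\label{rk:bis}
Each wall in \eqref{eq:D} is an extor, or extended bisector, in the sense of \cite{Gol}. It is a bisector if $\mu(A)<1$ and $\mu(B)<1$. Indeed, the two linear forms being compared have equal norm, because the moves $T_{j,A'}$ with $j\ne i$ preserve $|z_i|$ and connect all cyclic orders. So it suffices to see that $H_w$ is negative definite on their common kernel $\{z_i=z_A=z_B=0\}$. Merging consecutive letters $j,k$ into one, of weight $\mu_j+\mu_k<1$ and side $z_j+z_k$, increases $H_w$ by
\[
\frac{\sin\pi\mu_j\,\sin\pi\mu_k}{\sin\pi(\mu_j+\mu_k)}\,|v_j-v_k|^2 .
\]
Merging all of $A$ and all of $B$ proves the claim.
\end{rk}

\subsection{Tree coordinates}

Fix $w$. A \emph{tree} will mean a finite planar tree whose edges have positive lengths $\ell$ of sum $L$, together with $m$ \emph{legs}. These are rays attached to the vertices and labelled by the letters in the anticlockwise order $w$. A vertex carrying at least one leg is \emph{black}, and all other vertices must have valence at least three. The tree and its legs divide the plane into $m$ regions; \emph{region $j$} is the one following leg $j$.

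A \emph{direction} at a vertex $x$ is a leg at $x$ or an oriented edge leaving $x$. The \emph{branch} of an oriented edge $h$ consists of $h$ and everything beyond it. Define the \emph{mass} of leg $j$ to be $\mu_j$, and that of an oriented edge to be
\[
\nu(h)=(\text{total weight of the legs in its branch})-(\text{total length of its branch}).
\]
Writing $\bar h$ for the reverse of $h$, we have
\begin{equation}\label{eq:mass}
\sum_{h\text{ at }x}\nu(h)=1,\qquad \nu(h)+\nu(\bar h)=1-\ell(h).
\end{equation}
Conversely, suppose that numbers $\nu,\ell$ satisfy \eqref{eq:mass} and that $\nu=\mu_j$ on leg $j$. Induction from the leaves shows that the $\nu(h)$ are the masses and that the total length is $L$.

Let $K$ be the set of trees with all masses positive, and $\widehat K$ the set with all masses non-negative. Take a trivalent tree with $m$ leaves and one leg at each leaf. The conditions $\ell\ge0$, $\sum\ell=L$, $\nu\ge0$ define a compact convex polytope. On contracting the edges of length zero, $\widehat K$ becomes the union of these finitely many polytopes, and we topologise it accordingly.

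Given $t\in K$, take for each vertex $x$ a polygon $\Pi_x$ inscribed in a circle $O_x$. Its sides $z(h)$ correspond, anticlockwise, to the directions $h$ at $x$, and $z(h)$ cuts off an arc of angle $2\pi\nu(h)$. If there are only two directions, $\Pi_x$ is a doubled chord. Move these polygons by similarities so that the sides $z(h)$ and $z(\bar h)$ coincide, with opposite orientations. The sides belonging to the legs then form a closed polygon $q$, and we call the resulting point $\Phi(t)\in\mathbb P(V)$.

The vertices of $\Pi_x$ are the $q_j$ for which region $j$ is adjacent to $x$. If $x$ carries leg $j$, the centre of $O_x$ is $v_j$. An uncontracted edge of length zero does not affect the construction, since its two circles coincide.

\begin{lemma}\label{lem:area}
If $r_x$ is the radius of $O_x$, then $H_w(z)=\sum r_xr_y\sin\pi\ell(xy)$, the sum being over the edges $xy$. In particular $\Phi(K)\subset\HH_w$.
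\end{lemma}

\begin{proof}
We have $\Area(q)=\sum_x\Area(\Pi_x)$ and $\Area(\Pi_x)=\frac14\sum_{h\text{ at }x}\cot(\pi\nu(h))|z(h)|^2$. The terms of the legs cancel in \eqref{eq:form}. For an edge $h$ from $x$ to $y$ we have $|z(h)|=2r_x\sin\pi\nu(h)=2r_y\sin\pi\nu(\bar h)$. Its two terms therefore add up to $r_xr_y\sin\pi(\nu(h)+\nu(\bar h))$, and we apply \eqref{eq:mass}.
\end{proof}

\begin{lemma}\label{lem:empty}
Let $t\in K$. If region $j$ is not adjacent to $x$, then $q_j$ lies strictly outside $O_x$.
\end{lemma}

\begin{proof}
Let $z(h)$ be a side of some $\Pi_y$, running from $a$ to $b$ and not containing $q_j$. Put
\[
\delta(h)=\nu(h)-\frac1\pi\arg\frac{b-q_j}{a-q_j},
\]
with the argument in $(-\pi,\pi)$. By the inscribed angle theorem, $\delta(h)=0$ if $q_j$ is another vertex of $\Pi_y$, and $q_j$ is strictly outside $O_y$ if and only if $0<\delta(h)<1$. In the latter case $\Pi_y$ does not wind around $q_j$, so $\sum_{h\text{ at }y}\delta(h)=1$. Also $\delta(h)+\delta(\bar h)=1-\ell(h)$.

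Let $x_0,\dots,x_k=x$ be the shortest path in $t$ from the boundary of region $j$ to $x$, and let $h_r$ be the edge from $x_{r-1}$ to $x_r$. Since $h_1$ does not border region $j$, we have $\delta(h_1)=0$. Suppose that
\[
0\le\delta(h_r)\le\ell(h_1)+\dots+\ell(h_{r-1}).
\]
Then $\delta(\bar h_r)=1-\ell(h_r)-\delta(h_r)$ lies in $[1-L,1)\subset(0,1)$. So $q_j$ is strictly outside $O_{x_r}$. If $r<k$, it follows that
\[
0<\delta(h_{r+1})\le1-\delta(\bar h_r)=\delta(h_r)+\ell(h_r),
\]
and the induction continues.
\end{proof}

We will use the Delaunay decomposition of a finite set in the plane. Its cells are the convex hulls of the subsets lying on a circle which has no point of the set inside it.

\begin{prop}\label{prop:param}
The map $\Phi$ is injective on $K$. It sends the set of trees in $K$ in which every leg is alone at a leaf onto $D_w^\circ$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:empty}, the $q_j$ are distinct, and the $\Pi_x$ with at least three sides are distinct Delaunay cells of $\{q_j\}$. Their boundaries add up to $q$, so they are exactly the cells around which $q$ winds. The other $\Pi_x$ are doubled sides of $q$. The side $z_j$ is doubled exactly when the circle about $v_j$ through $q_j$ contains only two vertices. Thus $[z]$ determines the polygons and their circles, hence the tree, its masses and, by \eqref{eq:mass}, its lengths. This proves injectivity. Lemmas \ref{lem:area} and \ref{lem:empty} also show that $\Phi(t)\in D_w^\circ$ if and only if every leg is alone at a leaf.

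Now let $[z]\in D_w^\circ$. The inequalities imply that the $q_j$ are distinct and that every side of $q$ is a Delaunay edge. So $q$ is a simple polygon enclosing a union of Delaunay cells. Suppose first that it runs anticlockwise. Add to these cells a doubled chord along each side $z_j$, with its circle centred at $v_j$. The dual graph is a tree, and the arcs of the circles define positive numbers $\nu(h)$. Of two adjacent polygons, one has a third vertex, which lies strictly outside the circle of the other. This says that $\ell(h):=1-\nu(h)-\nu(\bar h)$ is positive. So \eqref{eq:mass} holds, and we have a tree $t\in K$ with $\Phi(t)=[z]$.

If $q$ runs clockwise, apply the same construction to the reversed polygon with the same circles. This replaces $\mu_j$ by $1-\mu_j$ and changes the sign of \eqref{eq:form}. The computation in Lemma \ref{lem:area} uses only \eqref{eq:mass}, and here $0<\ell<1$. It gives $-H_w(z)>0$, a contradiction.
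\end{proof}

\subsection{The combinatorial structure of the polyhedron}

Let $I$ be a set of letters with $\mu(I)>1$. The weights $\mu_j$, $j\in I$, together with $2-\mu(I)$, form a ball tuple. Its space of polygons is $\{z\in V:z_j=0\text{ for }j\notin I\}$, with the induced cyclic order and Hermitian form. We write $K^I$ and $\widehat K^I$ for its spaces of trees. If $|I|=2$, these consist of a single tree.

A \emph{diagram} is a planar tree without lengths whose vertices are alternately black and white. White vertices have valence at least two and no legs. Each black vertex $x$ has at least one leg, and $\mu(x)$ denotes the total weight of its legs. The legs are labelled by a set $I$ of letters in the order induced by $w$. The diagram is \emph{admissible} if
\[
\mu(I)>1\qquad\text{and}\qquad\mu(x)<1\ \text{ for every black vertex }x.
\]
If $\tau$ has $n_\bullet$ black and $n_\circ$ white vertices, put $\dim\tau=2n_\bullet-n_\circ-3$. The diagrams with $m$ black vertices are the non-crossing hypertrees of \cite{McC}.

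The diagram of a tree is obtained by replacing each component of the complement of the black vertices (legs excluded) by one white vertex. For $t\in K^I$ it is admissible, by \eqref{eq:mass}. Let $K_\tau\subset K^I$ be the set of trees with diagram $\tau$. Call an edge \emph{outer} if it has a black end and \emph{inner} otherwise. Define $\widehat K_\tau$ by allowing outer lengths and masses to vanish.

\begin{lemma}\label{lem:ball}
If $\tau$ is admissible, then $\widehat K_\tau$ is a closed ball of dimension $\dim\tau$, with interior $K_\tau$.
\end{lemma}

\begin{proof}
A white vertex of valence two stands for one outer edge. One of valence $d\ge3$ stands for a planar tree with $d$ outer edges, dual to a dissection of a $d$-gon. Its inner lengths range over the normal fan of the associahedron, which fills $\R^{d-3}$ (see \cite{Lee}). In both cases there are $2d-3$ parameters. The valences add up to $n_\bullet+n_\circ-1$. Using the total length to eliminate one outer length, we identify $\widehat K_\tau$ with a compact subset of $\R^{\dim\tau}$. The subset $K_\tau$ is open, since each mass of a new short edge is close to a sum of old masses.

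We next find a point of $K_\tau$ with no inner edges. Put $M=\mu(I)$. Each edge of $\tau$ has one black end $x$. If $A$ is the set of letters beyond it, as seen from $x$, give it the length
\[
\frac{M-1}{M}\cdot\frac{\mu(x)\,\mu(A)}{M-\mu(x)},
\]
and then erase the bivalent white vertices. The edges at $x$ have total length $\frac{M-1}M\mu(x)$, so the whole length is $M-1$, as required. A branch with letters $A$ has mass
\[
\frac{\mu(A)}M\quad\text{if it starts at a white vertex,}\qquad
\mu(A)\,\frac{1-\mu(x)}{M-\mu(x)}\quad\text{if it starts at a black vertex }x.
\]
These are positive, so we have a point of $K_\tau$, which we call its \emph{centre}.

A ray from the centre stays in one cone of the product of the fans, so all lengths and masses are affine along it. It therefore meets $\widehat K_\tau$ in a closed segment, and meets $K_\tau$ in that segment minus its far end. As $\widehat K_\tau$ is compact and $K_\tau$ is open, the length of the segment depends continuously on the ray. The lemma follows.
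\end{proof}

Let $\tau_0$ be the diagram with $m$ black vertices and one white vertex. Then $\widehat K_{\tau_0}=\widehat K$, and $\Phi(K_{\tau_0})=D_w^\circ$ by Proposition \ref{prop:param}. To understand $\overline D_w$ we must extend $\Phi$ to $\widehat K$.

Call a branch of $t\in\widehat K$ \emph{null} if its mass is zero. Two branches are nested, or have no common edge, or cover the tree. In the last case their masses add up to at least $1-L>0$. So the maximal null branches have no common edges. Remove them, and erase any resulting bivalent vertices without legs. We call what is left the \emph{core} of $t$. If $I$ is its set of letters, it has length $\mu(I)-1$, and its masses are those of $t$ and are positive. So either the core lies in $K^I$, or $\mu(I)=1$ and it is a single vertex $x$, whose polygon we take to be $\Pi_x$.

\begin{lemma}\label{lem:cont}
The map $\Phi$ extends continuously to $\widehat K$. It sends a tree to the polygon of its core, with $z_j=0$ for $j\notin I$.
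\end{lemma}

\begin{proof}
Since $K$ is dense, it suffices to find the limit of $\Phi(t_k)$ for $t_k\in K$ tending to $t$. We may assume that the $t_k$ lie in one of the polytopes covering $\widehat K$, and we keep the edges of length zero.

At a vertex $x$ outside the null branches, all limit masses are less than $1$. Indeed, $\nu(h)=1$ forces $\nu(\bar h)=0$, which would put $x$ inside a null branch. So an edge between two such vertices has both limit masses in $(0,1)$. After normalising one of their polygons, all of them therefore converge, to the polygons of the core. If $h_0$ is the first edge of a maximal null branch, then $z(h_0)\to0$.

Let $h$ be an edge of this branch, oriented away from its base, and let $h'\ne\bar h$ be a direction at the end of $h$. Put $u=1-\nu(\bar h)=\nu(h)+\ell(h)$. In $t_k$ we have
\[
\frac{|z(h')|}{|z(h)|}=\frac{\sin\pi\nu(h')}{\sin\pi u},\qquad 0<\nu(h')\le u\le\nu(h_0)+L,
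\]
the last inequality following by induction along the branch. As $\nu(h_0)\to0$ and $L<1$, these ratios are bounded. Hence $z_j\to0$ for every leg $j$ in the branch.
\end{proof}

Consider the following operations on diagrams. Each lowers $\dim\tau$ by one.
\begin{itemize}
\item \emph{Split.} Take a white vertex of valence at least three and a neighbour $x$. Divide its other neighbours into two non-empty consecutive groups, and attach each group to $x$ through its own white vertex.
\item \emph{Merge.} Contract the two edges at a bivalent white vertex.
\item \emph{Delete.} Remove a bivalent white vertex together with an adjacent black leaf and its legs.
\end{itemize}

\begin{theo}\label{thm:cells}
For every ball tuple and every cyclic order, $\overline D_w$ is a finite CW complex. Its open cells are:
\begin{itemize}
\item a facet $F_\tau=\Phi(K_\tau)\subset\HH_w$, of dimension $2n_\bullet-n_\circ-3$, for each admissible diagram $\tau$;
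\item an ideal vertex in $\partial\HH_w$ for each set $I$ of letters with $\mu(I)=1$.
\end{itemize}
The closure of $F_\tau$ in $\HH_w$ is the union of the $F_{\tau'}$ for which $\tau'$ is obtained from $\tau$ by the three operations, passing through admissible diagrams. On $F_\tau$ we have $z_j=0$ exactly for $j\notin I$. For $i,j\in I$ we have $|q_j-v_i|=|q_i-v_i|$ exactly when region $j$ is adjacent to the vertex carrying leg $i$.
\end{theo}

\begin{proof}
By Lemmas \ref{lem:ball} and \ref{lem:cont}, $\overline D_w=\Phi(\widehat K)$. Every tree in $K^I$, and every single vertex with $\mu(I)=1$, is a core: for each missing letter $j$, attach in the appropriate region an edge of length $\mu_j$ ending with leg $j$. So $\overline D_w$ is the union of the sets listed. The single vertices give $H_w=0$, by the computation in Lemma \ref{lem:area}. The sets are disjoint, because $I$ is the support of $z$ and $\Phi$ is injective on $K^I$. The last assertion of the theorem is Lemma \ref{lem:empty}.

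A boundary point of $\widehat K_\tau$ has an outer edge of length zero or a null branch. Contracting an outer edge changes the diagram by a merge or by a sequence of splits. A null branch can be removed one black leaf at a time. Each such step is a deletion, preceded by a split if the white neighbour has valence at least three. So $\Phi$ sends the boundary of the ball $\widehat K_\tau$ to ideal vertices and to facets of lower dimension obtained by the operations. It is injective on the interior, so it is a characteristic map for $F_\tau$.

Conversely, let $\tau'$ be admissible and obtained from $\tau$ by one operation, and let $t'\in K_{\tau'}$. For a split or a merge, inserting a short edge in $t'$ and rescaling gives trees of $K_\tau$ close to $t'$. For a deletion, restore the black leaf $x$ at the end of an edge of length $\mu(x)$. This gives a point of $\widehat K_\tau$ with core $t'$. In each case $\Phi(t')$ lies in the closure of $F_\tau$.
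\end{proof}

In particular, $D_w^\circ$ is an open $2n$-cell. The \emph{sides}, or facets of codimension one, have $(n_\bullet,n_\circ)=(m,2)$. There is one for each decomposition $w=iAB$: the vertex of leg $i$ has two white neighbours, joined to the letters of $A$ and of $B$ respectively. We call it $S_w(i,A)$. So every inequality in \eqref{eq:D} contributes exactly one side.

The \emph{ridges}, of codimension two, have $(n_\bullet,n_\circ)=(m,3)$ or $(m-1,1)$. They are of four types:
\begin{enumerate}
\item one black vertex has three edges;
\item two black vertices have two edges each;
\item two consecutive letters with $\mu_i+\mu_j<1$ share a vertex, so that $v_i=v_j$;
\item one letter with $\mu_*+\mu_i<1$ is missing, so that $z_i=0$.
\end{enumerate}

\section{The polyhedra for the lattices}\label{sec:lattices}

\subsection{The lattices}

From now on $n\ge2$. Partition $\{*,1,\dots,m\}$ into \emph{classes} on each of which the weight is constant, and let $\Sigma$ be the product of their symmetric groups. When $i\ne j$ and $\mu_i+\mu_j<1$, put $k_{ij}=(1-\mu_i-\mu_j)^{-1}$. The pair $(\mu,\Sigma)$ satisfies $\Sigma$INT if $k_{ij}\in\mathbb Z$ for $i,j$ in different classes and $2k_{ij}\in\mathbb Z$ for $i,j$ in the same class.

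Let $\Mod_\Sigma$ be the group of mapping classes which permute the cone points by an element of $\Sigma$. Fix a star $s_0$ with cyclic order $w_0$, and put $\HH=\HH_{w_0}$. The period map $z_{s_0}$ is equivariant for a homomorphism $\rho\colon\Mod_\Sigma\to PU(n,1)$, whose image we call $\Gamma$. A \emph{mirror} is the hyperplane of $\HH$ on which the period of an embedded arc from $v_i$ to $v_j$ vanishes, where $\mu_i+\mu_j<1$.

We quote the following from \cite{DM}, \cite{Mos86} and \cite[Theorems 0.2 and 4.1]{Thu}. Part (3) says that $\Gamma$ is the orbifold fundamental group of the completed moduli space; see \cite[Section 4]{Dlu}.

\begin{theo}[Deligne--Mostow, Mostow, Thurston]\label{thm:DM}
Suppose that $(\mu,\Sigma)$ satisfies $\Sigma$INT.
\begin{enumerate}
\item The group $\Gamma$ is a lattice, and the mirrors form a locally finite family, with union $\M$.
\item The period map is a covering $\T\to\HH\setminus\M$, and it induces a homeomorphism $\T/\Mod_\Sigma\to(\HH\setminus\M)/\Gamma$. This extends to the metric completions. On the mirror of an arc, two cone points from the classes of its ends have coalesced.
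\item The kernel of $\rho$ is normally generated by powers of twists about the arcs defining the mirrors. One takes the $k_{ij}$-th power of the Dehn twist if $i,j$ lie in different classes, and the $2k_{ij}$-th power of the half twist if they lie in the same class.
\end{enumerate}
\end{theo}

\begin{rk}\label{rk:minimal}
Take the finest partition satisfying $\Sigma$INT. A non-trivial class then has weight $\frac12-\frac1p$ with $p$ odd. Its half twists have odd order in $\Gamma$, so they are powers of their squares, and $\Gamma$ is the pure monodromy group $\Gamma_\mu$. There is at most one such class, since $\frac1p+\frac1{p'}=\frac1k$ has no integer solution with $p,p'$ odd. If it contains all the points, then $p=2+8/(n-1)$, which forces $n=9$. So this $\Sigma$ fixes a cone point unless $\mu=(\frac16,\dots,\frac16)$.
\end{rk}

\subsection{Shortest paths}

Let $\widetilde D_s\subset\T$ be the set of metrics in which the star $s$ is represented by shortest paths. This is Thurston's domain. We use the standard description of the cut locus of a point on a positively curved cone sphere (see \cite{AO} and \cite[Section 7]{Thu}). The closure of the set of points with several shortest paths to $v_*$ is a finite tree with geodesic edges, containing $v_1,\dots,v_m$. The shortest paths to its vertices divide its complement into Euclidean triangles with apex $v_*$, two for each edge.

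\begin{prop}\label{prop:short}
The period map $z_s$ sends $\widetilde D_s$ bijectively onto $\Phi(K^1)$, where $K^1\subset K$ consists of the trees with at most one leg at each vertex. The number of shortest paths from $v_*$ to $v_j$ is the number of edges at the vertex of leg $j$. In particular, $D^\circ_{w(s)}$ corresponds to the metrics in which $s$ is the only star of shortest paths.
\end{prop}

\begin{proof}
Take a metric in $\widetilde D_s$. The two triangles on an edge $h$ of the cut locus have equal side lengths, so they are mirror images. Call their angles $\pi\ell(h)$ at $v_*$, $\pi\nu(h)$ at the start of $h$ and $\pi\nu(\bar h)$ at its end. Attach leg $j$ at $v_j$, along the arc of $s$. The angle sums in the triangles and around the vertices are the equations \eqref{eq:mass}, so we obtain $t\in K^1$.

Now develop the disc cut along $s$. The corners nearest to a vertex $x$ lie on a circle about $x$, and they divide it into arcs of angles $2\pi\nu(h)$. They therefore form the polygon $\Pi_x$, and the period point is $\Phi(t)$.

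Conversely, given $t\in K^1$, take for each edge $xy$ two mirror image triangles with these angles and with sides $r_x,r_y$ at the apex. Glue them along their bases, and along their other sides in the order met on going around the tree. By \eqref{eq:mass}, this gives a sphere with the required cone angles. The Euclidean distances to the apices fit together to a continuous function, which increases at unit rate along the radial segments and along no other paths. So the shortest paths from $v_*$ are exactly the radial segments. There are as many ending at $x$ as there are edges at $x$, and each leg selects one. The two constructions are inverse to each other, and $\Phi$ is injective.
\end{proof}

The segments to the centre of $K_{\tau_0}$ show that $K^1$, and hence $\widetilde D_s$, is path connected.

\subsection{Sides and side pairing maps}\label{sec:pair}

A tree belonging to $S_w(i,A)$, where $w=iAB$, has two edges at the vertex of leg $i$. Moving this leg to the other side of the tree does not change which masses are positive, and it selects the other shortest path to $v_i$. By Proposition \ref{prop:short},
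\begin{equation}\label{eq:pair}
T_{i,A}\bigl(S_{iAB}(i,A)\bigr)=S_{iBA}(i,B).
\end{equation}
In particular, $\widetilde D_s$ meets $\widetilde D_{s'}$ whenever $s$ and $s'$ differ by a move.

Suppose that $\Sigma$ fixes $*$. Each $\sigma\in\Sigma$ permutes the coordinates, giving an isometry $\HH_w\to\HH_{\sigma w}$ which sends $D_w$ to $D_{\sigma w}$. The stabiliser $\Sigma_w$ of $w$ is a cyclic group acting freely on the letters. Let $D'_w$ be the closure of the part of $D_w^\circ$ where
\begin{equation}\label{eq:cut}
|z_1|<|z_{\sigma(1)}|\qquad\text{for all }\sigma\in\Sigma_w\setminus\{1\}.
\end{equation}
A \emph{word} is a composable sequence of moves and elements of $\Sigma$, read from right to left. We regard each $D_w$ as a subset of $\HH$ by choosing a sequence of moves from $w$ to $w_0$.

\section{Main theorem}\label{sec:main}

\subsection{Statement}

\begin{theo}\label{thm:main}
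Let $n\ge2$, let $(\mu,\Sigma)$ satisfy $\Sigma$INT, and let $\Gamma<PU(n,1)$ be the corresponding lattice.

\emph{(a)} Suppose that $\Sigma$ fixes $*$, and let $W$ be a set of representatives of the $\Sigma$-orbits of cyclic orders. The $\Gamma$-translates of the polyhedra $D_w$, $w\in W$, form a locally finite tessellation of $\HH$. Their facets are given by Theorem \ref{thm:cells} and their side pairings by \eqref{eq:pair}. The stabiliser of $D_w$ is $\Sigma_w$, and $\bigcup_{w\in W}D'_w$ is a fundamental domain for $\Gamma$. If $\Sigma$ also fixes a letter, then $D_w'=D_w$ and $|W|=(n+1)!/|\Sigma|$.

\emph{(b)} In the same case, $\Gamma$ is the group of words from $w_0$ to $w_0$ modulo the multiplication table of $\Sigma$, the rule $\sigma T_{i,A}=T_{\sigma i,\sigma A}\,\sigma$, and the relations
\[
\begin{array}{lll}
(0)& T_{i,B}T_{i,A}=1&\text{on }iAB,\\[2pt]
(1)& T_{i,B}T_{i,A}=T_{i,AB}&\text{on }iABC,\\[2pt]
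(2)& T_{i,A}T_{j,B}=T_{j,B}T_{i,A}&\text{on }iAUjBU',\\[2pt]
(3)& (T_{j,i}T_{i,j})^{k_{ij}}=1&\text{on }ijA,\text{ for $i,j$ in different classes},\\[2pt]
 & \bigl((i\,j)\,T_{i,j}\bigr)^{2k_{ij}}=1&\text{on }ijA,\text{ for $i,j$ in the same class},\\[2pt]
(4)& (T_{j_1,i}\cdots T_{j_{n+1},i})^{k_{*i}}=1&\text{on }j_1\cdots j_{n+1}\,i.
\end{array}
\]
Here only the strings $U,U'$ may be empty. Relation $(3)$ is imposed when $\mu_i+\mu_j<1$, and $(4)$ when $\mu_*+\mu_i<1$. Relations $(1)$--$(4)$ correspond to the four types of ridge.

\emph{(c)} Suppose that $\Sigma$ fixes no cone point. Then the union of the sets $E'_w$ of Section \ref{sec:nofix} is a fundamental domain for $\Gamma$. Each is defined by finitely many inequalities between moduli of linear forms. For $\mu=(\frac16,\dots,\frac16)$ there is only one such set.
\end{theo}

The proof occupies Sections \ref{sec:tess}--\ref{sec:nofix}. When one polyhedron suffices, the presentation takes the form found for $n=2$ in \cite{Par,BP,Pas16}.

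\begin{cor}\label{cor:one}
Let $\mu=(\mu_*,\mu_0,c,\dots,c)$ satisfy $\Sigma$INT, where $\Sigma=S_{n+1}$ permutes the last $n+1$ points. Put
\[
\tfrac1p=\tfrac12-c,\qquad\tfrac1k=1-\mu_0-c,\qquad\tfrac1l=1-\mu_*-c,\qquad\tfrac1d=1-\mu_*-\mu_0 .
\]
Then $D_{w_0}$ is a fundamental domain for $\Gamma$, and
\[
\Gamma=\left\langle J,P,R_1,\dots,R_n\ :\
\begin{array}{l}
P=R_1\cdots R_n,\quad R_{i+1}=PR_iP^{-1}=JR_iJ^{-1},\\
R_iR_j=R_jR_i\ \ (|i-j|\ge2),\quad J^{n+1}=R_1^p=1,\\
(P^{-1}J)^k=(R_n\cdots R_1J)^l=P^{(n+1)d}=1
\end{array}\right\rangle,
\]
where a relation is omitted if its exponent is negative or infinite.
\end{cor}

\begin{proof}
Name the letters so that $w_0=0\,1\cdots(n+1)$. The group $\Sigma$ acts simply transitively on cyclic orders. So each move, followed by a unique permutation, is an element of $\Gamma$. Relation (1) expresses all moves through $T_{0,1}$, $T_{i,i+1}$ and $T_{n+1,0}$, and we call the corresponding elements $J^{-1}$, $R_i^{-1}$ and $P$. Relation (0) then reads $J^{n+1}=1$ and $P=R_1\cdots R_n$. Relation (2) follows from its cases with $|A|=|B|=1$, which are the conjugation and commutation relations. Relations (3) and (4) give the four powers, up to conjugation and inversion.
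\end{proof}

\subsection{Examples}

\paragraph{Dimension two.} Name the letters $0,1,2,3$ as in \cite{Pas19}, and suppose that consecutive weights have sum less than $1$. The two inequalities of \eqref{eq:D} which involve only $z_0$ and $z_1$ confine $z_0/(z_0+z_1)$ to a sector of angle $\phi=\pi(1-\mu_0-\mu_1)$. Its apex is the line $v_0=v_1$, and its sides pass through the lines $z_0=0$ and $z_1=0$. This is the condition $\arg t_1\in(-\phi,0)$ of \cite{Pas19}. The other three pairs of consecutive letters give the conditions on $t_2,s_1,s_2$, so $D_w$ is the polyhedron of that paper. For $\Sigma=S_2$, Theorem \ref{thm:main} uses $3!/2=3$ copies of it.

\paragraph{The non-arithmetic lattice in dimension three.} Take $\mu=\frac1{12}(7,5,3,3,3,3)$, with $\mu_*=\frac7{12}$ and $\Sigma=S_4$. Corollary \ref{cor:one} applies with $(p,k,l,d)=(4,3,6,\infty)$. By Remark \ref{rk:bis}, all 15 sides lie in bisectors.

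To count facets, fix a bicoloured planar tree $\theta$ whose black vertices have valences $d_x$. The number of diagrams on $I$ with underlying tree $\theta$ is $|I|/|\mathrm{Aut}\,\theta|$ times the coefficient of $u^{|I|}$ in $\prod_x\bigl((1-u)^{-d_x}-1\bigr)$. Here $I$ is either the set of all five letters or omits one letter of weight $\frac3{12}$. A diagram is admissible exactly when no vertex has four or more legs. We obtain:
\[
\begin{array}{l|ccccccc}
\text{dimension}&0&1&2&3&4&5&6\\\hline
|I|=5&5&40&85&100&60&15&1\\
\text{each of the four sets with }|I|=4&6&14&16&8&1&&\\\hline
\text{total}&29&96&149&132&64&15&1
\end{array}
\]
There is also one ideal vertex, given by the four letters of weight $\frac3{12}$.

\subsection{Tessellation}\label{sec:tess}

We say that a property holds for \emph{generic} points of $\HH$ if it holds outside a countable union of proper real algebraic subsets. Let $\Delta$ be the largest distance between two cone points of a metric of area one. By Theorem \ref{thm:DM}, it is a $\Gamma$-invariant function on $\HH\setminus\M$.

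\begin{lemma}\label{lem:crit}
Let $U_1,\dots,U_r\subset\HH$ be open. Suppose that a generic $\Gamma$-orbit has exactly one representative in their disjoint union. Suppose also that, for each $C$, the generic points of $U_k$ with $\Delta\le C$ form a bounded set. Then the translates of the $U_k$ are disjoint and locally finite, and their closures cover $\HH$.
\end{lemma}

\begin{proof}
We first show that $\Delta$ is bounded on bounded sets. For any norm on $V$, the function $\log(\|z\|/\sqrt{H_w(z)})$ is Lipschitz on $\HH_w$. Indeed, a unit speed geodesic $z(t)=x\cosh t+y\sinh t$ satisfies $\|z'\|\le\|z\|$ for the Euclidean norm in coordinates where $H_w=\mathrm{diag}(1,-1,\dots,-1)$, and all norms are equivalent. Apply this to the norm $\max_j|q_j-v_j|$, for each of the finitely many choices of distinguished point and cyclic order. The function $\log\Delta$ is continuous, and locally it is pieced together from finitely many such functions composed with isometries. So it is uniformly Lipschitz along paths in $\HH\setminus\M$. As $\M$ has real codimension two, it is Lipschitz.

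Now suppose that $\gamma U_k$ meets a fixed bounded open set. It does so at a generic point, so $\gamma$ sends a point of a fixed bounded subset of $U_k$ into that set. Since $\Gamma$ is discrete, this happens for only finitely many $\gamma$. The union of the closures is therefore closed, and it is dense, so it is $\HH$. Two translates which meet do so at a generic point. Such a point has trivial stabiliser, so the two indices and the two group elements coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
A metric with two stars of shortest paths satisfies an equation $|z_i|=|z_i+(1-\bar\omega_i)z_A|$ in the coordinates of one of them. So a generic metric has exactly one such star. After relabelling by $\Sigma$, its cyclic order is a unique $w\in W$. The relabelling is unique up to $\Sigma_w$, and \eqref{eq:cut} singles out one choice. By Proposition \ref{prop:short} and Theorem \ref{thm:DM}(2), a generic orbit has exactly one representative in the open sets defining the $D'_w$.

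On $D_w^\circ$ the numbers $|q_j-v_j|$ are distances between cone points, so $\max_j|q_j-v_j|\le\Delta\sqrt{H_w}$. Hence Lemma \ref{lem:crit} applies, and $\bigcup_{w\in W} D'_w$ is a fundamental domain. Each element of $\Sigma_w$ is induced by a mapping class which rotates a star, so it acts on $D_w$ as an element of $\Gamma$. The assertions about $D_w$ now follow from $D_w=\bigcup_{\sigma\in\Sigma_w}\sigma D'_w$. If $\Sigma$ fixes a letter, it acts freely on the $(n+1)!$ cyclic orders.
\end{proof}

\subsection{Cycles}

Let $Z$ be the following 2-complex. Its vertices are the stars, and its edges are the moves, a move and its inverse giving the same edge. It has a triangle for each instance of relation (1) and a square for each instance of relation (2).

\begin{lemma}\label{lem:Z}
The complex $Z$ is connected and simply connected.
\end{lemma}

\begin{proof}
A star of shortest paths in $X\in\T$ is obtained by choosing one shortest path for each letter independently. Three choices for one letter span a triangle of $Z$. Two choices for each of $i$ and $j$ form two loops meeting only at $v_*$. These enclose disjoint strings $A$ and $B$ not containing $i$ or $j$, so the four stars span a square of $Z$. Thus the stars of shortest paths span a subcomplex $Z_X$ which is the 2-skeleton of a product of simplices. It is connected and simply connected.

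A limit of shortest paths is a shortest path, so $X$ has a neighbourhood $N_X$ on which $Z_{X'}\subset Z_X$. It follows that for every path $\alpha$ in $\T$ the union $Z_\alpha=\bigcup_{X\in\alpha}Z_X$ is connected. Every star lies in some $Z_X$, so $Z$ is connected.

Take a closed edge path $s_1,\dots,s_k$ in $Z$. The sets $\widetilde D_{s_j}$ are path connected and consecutive ones meet, so there is a loop in $\T$ which runs through them in turn. Fill it with a disc, triangulated so finely that each triangle maps into some $N_X$. Assign to each vertex $X$ of the triangulation a star in $Z_X$, and to each edge $\alpha$ an edge path in $Z_\alpha$ joining the stars of its ends. We can do this so that the boundary of the disc receives the given path. The boundary of each triangle then receives a loop in some $Z_X$, which is null-homotopic. Hence the given path is null-homotopic.
\end{proof}

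\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Using the rules for $\Sigma$, a word from $w_0$ to $w_0$ can be written as a sequence of moves followed by one permutation $\sigma$. The moves lead from $s_0$ to a star $s$. Since the complement of a star is a disc, there is a unique $f\in\Mod_\Sigma$ which induces $\sigma$ and carries $s$ to $s_0$. This defines a homomorphism from words to $\Mod_\Sigma$. We have $z_{s_0}(fX)=\sigma z_s(X)$, so the word acts on $\HH$ as $\rho(f)$.

The homomorphism is onto because $Z$ is connected. We have $f=1$ exactly when $\sigma=1$ and the moves form a closed path in $Z$. By Lemma \ref{lem:Z}, the rules for $\Sigma$ and relations (0)--(2) therefore present $\Mod_\Sigma$.

The word $T_{j,i}T_{i,j}$ reroutes the arcs to $v_i$ and $v_j$ once around the pair. It is thus the Dehn twist, or its inverse, about a curve enclosing these two points, and $(i\,j)T_{i,j}$ is the corresponding half twist. The word $T_{j_1,i}\cdots T_{j_{n+1},i}$ keeps the arc to $v_i$ and reroutes every other arc once around it. It is thus the Dehn twist, or its inverse, about a curve enclosing that arc. Up to conjugacy in $\Mod_\Sigma$, these are all the twists in Theorem \ref{thm:DM}(3). So adding relations (3) and (4) presents $\Gamma$.
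\end{proof}

\subsection{The case with no fixed cone point}\label{sec:nofix}

Suppose that $\Sigma$ fixes no cone point. We will create a distinguished point by fusing a closest pair. There are at least five cone points, so some class $\mathcal C$ has weight less than $\frac12$. By $\Sigma$INT this weight is $\frac12-\frac1p$ for an integer $p\ge3$.

A \emph{root} is the period of an embedded arc joining two distinct points of $\mathcal C$. A \emph{systole} is a path of least length among those joining two distinct points of $\mathcal C$.

\begin{lemma}\label{lem:sys}
The length of a systole is the minimum of $|\lambda|$ over all roots $\lambda$. Two distinct systoles have disjoint interiors and linearly independent periods.
\end{lemma}

\begin{proof}
All roots are equivalent under $\Mod_\Sigma$. So there is a constant $\kappa$ such that, at area one, the distance to the mirror of $\lambda$ is $\operatorname{arcsinh}(\kappa|\lambda|)$. Let $f$ be this function evaluated on the period of a systole. It is continuous on $\HH\setminus\M$, and locally it is pieced together from finitely many distance functions, so it is 1-Lipschitz. By Theorem \ref{thm:DM}(2), it tends to zero at the mirror of every root. Hence $f$ is at most the distance to each of these mirrors, which is the first claim.

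Two distinct shortest paths with a common endpoint cannot cross. Suppose that two systoles with four distinct endpoints cross. Their shorter halves form a broken path no longer than a systole, and this path can be shortened, which is impossible. So the interiors are disjoint. If the two systoles share at most one endpoint, they extend to a spanning tree, so their periods are independent. If they share both, there are cone points on each side of the loop they form, by Gauss--Bonnet. They are then the old and new arcs of a move, with periods proportional to $z_i$ and $z_i+(1-\bar\omega_i)z_A$.
\end{proof}

We now change notation. Choose $a,b\in\mathcal C$, let the letters be the other $n+1$ cone points, and put $\mu_*=1-\frac2p$. We apply Section \ref{sec:general} and Proposition \ref{prop:short} to this ball tuple, so that $D_w$ has complex dimension $n-1$. Let $\Sigma'$ be the subgroup of $\Sigma$ fixing $a$ and $b$, and let $W$ represent the $\Sigma'$-orbits of cyclic orders.

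For $[z]\in D_w^\circ$ let $Y(z)$ be the corresponding cone metric. Its angle at $v_*$ is $4\pi/p$. Draw two segments of equal length from $v_*$ which divide this angle in half, and call their ends $a$ and $b$. They span a bigon made of two isosceles triangles with apex angle $2\pi/p$. If the bigon is embedded and contains no other cone point, remove it and glue its two sides together. Then $a$ and $b$ become cone points of weight $\frac12-\frac1p$, joined by a geodesic $ab$. This is Thurston's surgery \cite[Section 2]{Thu}. It is undone by slitting $ab$ and inserting the bigon.

Let $\zeta\in\C$ be the vector of one of the two segments, developed from a fixed corner of the polygon. It is well defined up to a $p$-th root of unity. We call the new metric $X(z,\zeta)$. Its periods are linear in $(z,\zeta)$, its area is $H_w(z)-\sin(2\pi/p)|\zeta|^2$, and the period of $ab$ is $\lambda_0=2\sin(\pi/p)\,\zeta$. The family of these metrics is connected, since the bigon can be shrunk. Choosing a marking for one member therefore makes $(z,\zeta)$ linear coordinates for $\HH$, in which the orbit of $[z,\zeta]$ represents $X(z,\zeta)$ whenever this metric is defined.

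Let $g_j$ be the rotation by $\omega_j$ about $v_j$. Let $\mathcal P$ be the finite set consisting of the points $v_j$ and the points $q_j+u\zeta$. Here $u$ is a $p$-th root of unity times the product of the $\omega_i$ met between the fixed corner and $q_j$. Let $\mathcal R$ be the set of roots which are not multiples of $\zeta$ and have the form
\begin{equation}\label{eq:list}
x-g_{j_1}^{\pm1}\cdots g_{j_r}^{\pm1}(y),\qquad x,y\in\mathcal P,\quad r\ge0,\quad j_1,\dots,j_r\text{ distinct}.
\end{equation}
This is a finite set of linear forms in $(z,\zeta)$. Define
\[
E_w^\circ=\bigl\{[z,\zeta]\in\HH:\ [z]\in D_w^\circ,\ \ |\lambda_0|<|\lambda|\text{ for all }\lambda\in\mathcal R\bigr\}.
\]
Let $E_w'$ be the closure of the part of $E_w^\circ$ where
\begin{equation}\label{eq:cut2}
|z_1|<|z_{\sigma(1)}|\ \ \bigl(\sigma\in\Sigma'_w\setminus\{1\}\bigr),\qquad |\zeta-z_1|<|\zeta-e^{\pm2\pi\ii/p}z_1|.
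\end{equation}
The last condition says that $|\arg(\zeta/z_1)|<\pi/p$.

\begin{prop}\label{prop:E}
For a generic point $[z,\zeta]$ of $E_w^\circ$, the metric $X(z,\zeta)$ is defined and $ab$ is its only systole.
\end{prop}

\begin{proof}
The points $[z,t\zeta]$, $0<t\le1$, lie on the perpendicular from $[z,\zeta]$ to the mirror $\zeta=0$. The inequality $|\lambda_0|<|\lambda|$ compares the distances to two mirrors, so by the triangle inequality it holds all along this segment. By genericity the segment avoids $\M$. It therefore lifts to a path $X_t$ in $\T$. For small $t$ we have $X_t=X(z,t\zeta)$, and $ab$ is the only systole. As long as $ab$ remains geodesic, undoing the surgery gives a continuous family of metrics with constant periods $z$, so that $X_t=X(z,t\zeta)$.

Suppose that there is a first time $t$ at which $ab$ is not the only systole. It is then still a systole, and there is a second one, $\gamma$. By Lemma \ref{lem:sys}, $\gamma$ does not cross $ab$, so it is a path in $Y=Y(z)$, and its period $\lambda$ is not a multiple of $\zeta$.

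Projecting the two triangles of the bigon orthogonally onto their bases gives a 1-Lipschitz map $Y\to X_t$. Hence $\gamma$ and the two sides of the bigon are shortest paths in $Y$. The segments $v_*a$ and $v_*b$ are also shortest paths. Indeed, a path from $v_*$ to $a$ which first meets the boundary of the bigon at $x$ has length at least $|v_*x|+|xa|\ge|v_*a|$.

Now cut $Y$ along its star of shortest paths. The segments $v_*a$ and $v_*b$ cross none of the cuts, so $a$ and $b$ develop to points of $\mathcal P$. The path $\gamma$ crosses each cut at most once, and crossing the cut to $v_j$ changes the development by $g_j^{\pm1}$. So $\lambda$ has the form \eqref{eq:list} and belongs to $\mathcal R$. But $|\lambda|=|\lambda_0|$ at $[z,t\zeta]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
By Lemma \ref{lem:sys}, a generic metric has a unique systole. Undoing the surgery along it gives a metric $Y$, which generically has a unique star of shortest paths. So the metric is $X(z,\zeta)$ with $[z]\in D_w^\circ$, for a unique $w\in W$. The labelling is unique up to $\Sigma'_w$, and $\zeta$ is then unique up to a $p$-th root of unity. Exactly one choice satisfies \eqref{eq:cut2}. By Lemma \ref{lem:sys} and genericity, the resulting point lies in $E_w^\circ$. By Proposition \ref{prop:E}, every representative of the metric in one of the $E_w^\circ$ arises in this way. So a generic orbit has exactly one representative in the open sets defining the $E'_w$.

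At such a point, scaled to area one, we have $|\lambda_0|\le\Delta$. Following a shortest path from $v_j$ to $ab$ and then crossing the bigon to $v_*$ gives $|q_j-v_j|\le\Delta+|\zeta|$. Hence Lemma \ref{lem:crit} applies, and $\bigcup_{w\in W}E'_w$ is a fundamental domain. For $\mu=(\frac16,\dots,\frac16)$ we have $p=3$ and $\Sigma'=S_{10}$, so $W$ has one element.
\end{proof}

\begin{thebibliography}{Mos88}

\bibitem[AO]{AO} B. Aronov and J. O'Rourke, Nonoverlap of the star unfolding, \emph{Discrete Comput. Geom.} 8 (1992), 219--250.

\bibitem[BP]{BP} R. K. Boadi and J. R. Parker, Mostow's lattices and cone metrics on the sphere, \emph{Adv. Geom.} 15 (2015), 27--53.

\bibitem[DM]{DM} P. Deligne and G. D. Mostow, Monodromy of hypergeometric functions and non-lattice integral monodromy, \emph{Publ. Math. IH\'ES} 63 (1986), 5--89.

\bibitem[DFP]{DFP} M. Deraux, E. Falbel and J. Paupert, New constructions of fundamental polyhedra in complex hyperbolic space, \emph{Acta Math.} 194 (2005), 155--201.

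\bibitem[DPP]{DPP} M. Deraux, J. R. Parker and J. Paupert, New non-arithmetic complex hyperbolic lattices II, \emph{Michigan Math. J.} 70 (2021); arXiv:1611.00330.

\bibitem[Dlu]{Dlu} E. Dlugie, The Burau representation and shapes of polyhedra, arXiv:2210.06561.

\bibitem[Gol]{Gol} W. M. Goldman, \emph{Complex Hyperbolic Geometry}, Oxford University Press, 1999.

\bibitem[Lee]{Lee} C. W. Lee, The associahedron and triangulations of the $n$-gon, \emph{European J. Combin.} 10 (1989), 551--560.

\bibitem[McC]{McC} J. McCammond, Noncrossing hypertrees, preprint, 2017.

\bibitem[McM]{McM} C. T. McMullen, The Gauss--Bonnet theorem for cone manifolds and volumes of moduli spaces, \emph{Amer. J. Math.} 139 (2017), 261--291.

\bibitem[Mos80]{Mos80} G. D. Mostow, On a remarkable class of polyhedra in complex hyperbolic space, \emph{Pacific J. Math.} 86 (1980), 171--276.

\bibitem[Mos86]{Mos86} G. D. Mostow, Generalized Picard lattices arising from half-integral conditions, \emph{Publ. Math. IH\'ES} 63 (1986), 91--106.

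\bibitem[Mos88]{Mos88} G. D. Mostow, On discontinuous action of monodromy groups on the complex $n$-ball, \emph{J. Amer. Math. Soc.} 1 (1988), 555--586.

\bibitem[Par]{Par} J. R. Parker, Cone metrics on the sphere and Livn\'e's lattices, \emph{Acta Math.} 196 (2006), 1--64.

\bibitem[Pas16]{Pas16} I. Pasquinelli, Deligne--Mostow lattices with three fold symmetry and cone metrics on the sphere, \emph{Conform. Geom. Dyn.} 20 (2016), 235--281.

\bibitem[Pas19]{Pas19} I. Pasquinelli, Fundamental polyhedra for all Deligne--Mostow lattices in $PU(2,1)$, arXiv:1708.05267. Published as: Fundamental domains and presentations for the Deligne--Mostow lattices with 2-fold symmetry, \emph{Pacific J. Math.} 302 (2019), 201--247.

\bibitem[Riv]{Riv} I. Rivin, Euclidean structures on simplicial surfaces and hyperbolic volume, \emph{Ann. of Math.} 139 (1994), 553--580.

\bibitem[Thu]{Thu} W. P. Thurston, Shapes of polyhedra and triangulations of the sphere, \emph{Geom. Topol. Monogr.} 1 (1998), 511--549.

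\bibitem[YZ]{YZ} C. Yu and Z. Zheng, Commensurability among Deligne--Mostow monodromy groups, arXiv:2411.09682.

\end{thebibliography}

\end{document}
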